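\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\up}{{\uparrow}}
\newcommand{\sk}{\mathcal{S}}

\begin{document}

\title{The almost sure Lyapunov exponents of reversible cellular automata are exactly the nonnegative upper semicomputable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopra proved that the maximal Lyapunov exponents of reversible cellular automata (CA) are uncomputable. We prove that the average exponents with respect to the uniform measure are also uncomputable, and we determine all the values they take when the defining quotients converge almost everywhere. These are exactly the nonnegative upper semicomputable numbers. Each of them occurs on the full shift with eight letters, where the vanishing of the average exponent is $\Pi^0_2$-complete. On larger alphabets the left and right exponents can be prescribed independently. For reversible CA with neighborhood $\{-1,0\}$, whose exponents lie in $[0,1]$, no algorithm separates average exponent $0$ from average exponent at least $1-\epsilon$.
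\end{abstract}

\noindent\textbf{Keywords:} Cellular automata, Lyapunov exponents, Uniform measure, Reversible computation, Computability

\section{Introduction}

The Lyapunov exponents of a cellular automaton (CA) measure how fast a change in a configuration can spread to the left and to the right. They were introduced by Shereshevsky~\cite{She92}. The maximal exponents give this speed in the most favorable configuration. The average exponents of Tisseur~\cite{Tis00} give it in a random configuration, and they bound the measure theoretical entropy from above.

Kopra~\cite{Kop20} proved that no algorithm separates the reversible CA with maximal right exponent $2$ from those with maximal right exponent at most $\frac53$. Hotanen~\cite{Hot23,Hot24} later showed that zero topological entropy is undecidable for reversible CA and treated related decision problems on Lyapunov exponents. In Kopra's construction the fast signals need very special configurations. A random configuration contains permanent walls, so the right average exponent is $0$ in both cases. Kopra also computed the average exponents $\log_{pq}p$ of multiplication automata, which shows that irrational values occur.

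We extend the uncomputability theorem to random configurations and sharpen it into a description of the possible values. A number is the almost sure speed of perturbations in some reversible CA, for the uniform measure, if and only if it is nonnegative and upper semicomputable (Theorem~\ref{main}). The CA can be found effectively on an alphabet of eight letters, and the speed equals its average exponent. In particular, a single reversible CA can have an uncomputable average exponent, and it is $\Pi^0_2$-complete whether the exponent is zero (Corollary~\ref{undec}). The same class of numbers is known to describe the entropies of multidimensional shifts of finite type~\cite{HM10} and of one-dimensional CA~\cite{GZ12}. A separate construction replaces the gap between $\frac53$ and $2$ by the nearly largest possible gap between $0$ and $1-\epsilon$, for CA that are one-sided together with their inverses (Theorem~\ref{onesided}). Our theorems concern typical configurations and make no new claim about maximal exponents.

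In the main construction a perturbation must pass through gates that are opened by counters. A gate stays closed for an exponentially long time only if it holds a correct record of a computation, and we balance this time against the probability of the record. Counters were used to slow down perturbations by Bressaud and Tisseur~\cite{BT07}, for a specially constructed measure. Here the measure is given and the CA must be reversible, so the main task is to compute the speed exactly although all of the memory starts in a random state. We also use conveyor belts as in~\cite{GS17,Kop20}, computation histories as in~\cite{Ben73} and reversible tree traversal as in~\cite{LMT00}.

\section{Preliminaries}

Let $A$ be a finite alphabet and let $\sigma$ be the shift on $A^\Z$, $\sigma(x)[i]=x[i+1]$. A \emph{cellular automaton} of radius $r$ is a map $F:A^\Z\to A^\Z$ that commutes with $\sigma$ and for which $F(x)[0]$ depends only on $x[-r,r]$. It is \emph{reversible} if it is bijective. We write $\mu$ for the uniform measure and $\Ex$ for the expectation with respect to it. Every surjective CA preserves $\mu$ \cite[Theorem 5.4]{Hed69}.

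Let $\Lambda_n^+(x,F)$ be the least $s\geq0$ with the following property: if $y$ agrees with $x$ on $[-s,\infty)$, then $F^t(y)$ agrees with $F^t(x)$ on $[0,\infty)$ for all $0\leq t\leq n$. The \emph{right average Lyapunov exponent} is
\[I_\mu^+(F)=\liminf_{n\to\infty}\frac{\Ex\,\Lambda_n^+(\cdot,F)}{n}.\]
Using the maximum over $x$ in place of the expectation gives the \emph{maximal} exponent $\lambda^+(F)$.

\begin{definition}
A CA $F$ has \emph{almost sure right exponent} $\alpha$ if $\Lambda_n^+(x,F)/n\to\alpha$ for $\mu$-almost every $x$.
\end{definition}

The left versions $\Lambda_n^-$, $I_\mu^-$, etc.\ are defined symmetrically. If $F$ has radius $r$, then $\Lambda_n^+(x,F)$ is nondecreasing in $n$ and at most $rn$. Hence an almost sure right exponent, when it exists, equals $I^+_\mu(F)$. Whether $\Lambda_n^+(x,F)\leq s$ can be decided from the word $x[-s,-s+2rn-1]$, because a change to the left of $-s$ cannot reach $-s+rn$ in $n$ steps.

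\begin{lemma}\label{basic}
Let $p\geq1$. Then $F$ has almost sure right exponent $\alpha$ if and only if $F^p$ has almost sure right exponent $p\alpha$. If $F$ and $F'$ have almost sure right exponents $\alpha$ and $\alpha'$, then $F\times F'$ has almost sure right exponent $\max(\alpha,\alpha')$. The same holds on the left.
\end{lemma}
\begin{proof}
We have $\Lambda_n^+(x,F^p)\leq\Lambda_{pn}^+(x,F)\leq pr+\Lambda_n^+(\sigma^{-pr}(x),F^p)$. The quantity $\Lambda_n^+$ of a product is the maximum of those of its factors.
\end{proof}

A real number is \emph{upper semicomputable} if it is the infimum of a computable sequence of rationals. We write $\varphi_e$ for the partial function computed by the program $e$. By Kleene's recursion theorem~\cite{Rog67}, from a program for a partial function $\psi(e,k)$ one can compute an $e$ with $\varphi_e=\psi(e,\cdot)$.

\section{Semicomputability of Lyapunov Exponents}

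In this section we prove the necessary condition. The following lemma passes from one finite time scale to the limit.

\begin{lemma}\label{scale}
Let $F$ be a surjective CA of radius $r\geq1$, let $n\geq1$ and $s\geq0$ be integers and let $0<\epsilon\leq1$. If $\mu(\Lambda_n^+>s)\leq\epsilon/11$, then for almost every $x$
\[\limsup_{t\to\infty}\Lambda_t^+(x,F)/t\leq s/n+2r\epsilon.\]
\end{lemma}
\begin{proof}
Fix $M\geq1$ and put $\ell=2rn$, $k=\lceil\epsilon M\rceil$ and $z(j,i)=(j-M)s+(i-k)\ell$. Call the pair $(j,i)$ \emph{good} if $\Lambda_n^+(\sigma^{z(j,i)+s}F^{jn}(x),F)\leq s$. This depends only on the restriction of $F^{jn}(x)$ to $[z(j,i),z(j,i+1))$. It means that the restriction of $F^{jn}(x)$ to $[z(j,i),\infty)$ determines the next $n$ configurations on $[z(j+1,i),\infty)$.

Define a walk that moves from a good pair $(j,i)$ to $(j+1,i)$ and \emph{jumps} from any other pair to $(j,i+1)$. By induction, the whole walk from $(j,i)$ is determined by the restriction of $F^{jn}(x)$ to $[z(j,i),\infty)$. If the walk from $(0,0)$ reaches $j=M$ with fewer than $k$ jumps, then $\Lambda^+_{Mn}(x,F)\leq Ms+k\ell$.

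Fix $0\leq j_1\leq\dots\leq j_k<M$. Let $C_i$ be the event that the walk from $(j_i,i-1)$ makes its first $k-i+1$ jumps at the levels $j_i,\dots,j_k$. For $i<k$ it is the intersection of two events. The first says that $(j_i,i-1)$ is not good. The second says that the walk from $(j_i,i)$ makes its first jumps at $j_{i+1},\dots,j_k$, and it is contained in $C_{i+1}$. They depend on disjoint sets of coordinates of $F^{j_in}(x)$, which has distribution $\mu$, so they are independent. Thus $\mu(C_1)\leq(\epsilon/11)^k$.

There are at most $\binom{M+k}{k}\leq(2\mathrm{e}/\epsilon)^k$ choices of $j_1,\dots,j_k$, so
\[\mu(\Lambda^+_{Mn}>Ms+k\ell)\leq(2\mathrm{e}/11)^k\leq2^{-\epsilon M}.\]
The claim follows from the Borel--Cantelli lemma and the monotonicity of $\Lambda_t^+$.
\end{proof}

\begin{theorem}\label{necessary}
For a surjective CA $F$ the function $\limsup_n\Lambda_n^+(x,F)/n$ is almost everywhere equal to a constant $v(F)$. This constant is upper semicomputable, uniformly in $F$. Moreover $I_\mu^+(F)\leq v(F)$, and $I_\mu^+(F)=0$ implies $v(F)=0$.
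\end{theorem}
\begin{proof}
Since $\Lambda_n^+(\sigma(x),F)\leq\Lambda_n^+(x,F)+1$, the function does not increase under $\sigma$. By ergodicity it is almost everywhere constant.

The triples $(n,s,\epsilon)$ with rational $\epsilon$ that satisfy the assumption of Lemma~\ref{scale} form a decidable set, and each of them gives the upper bound $s/n+2r\epsilon$ for $v(F)$. If $v>v(F)$, then $\mu(\Lambda_n^+>vn)\to0$. Hence $v(F)$ is the infimum of these bounds.

The inequality $I_\mu^+(F)\leq v(F)$ is Fatou's lemma for bounded functions. If $I_\mu^+(F)=0$, then Markov's inequality gives $\liminf_n\mu(\Lambda_n^+>vn)=0$ for every $v>0$, so $v(F)=0$ by Lemma~\ref{scale}.
\end{proof}

\section{Tilings and Gates}\label{gates}

In this section we construct a reversible CA on $\{0,1\}^\Z$ whose configurations contain stationary gates. The mean delay at a gate will be a prescribed number.

\subsection{Certificates}

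A \emph{bounded machine} $M$ is a deterministic one-tape Turing machine that never leaves the cells of its input, whose ends are marked. It has a distinguished nonhalting \emph{bonus state}. Let $u_0,u_1,\dots$ be its configurations on the input $1^w$, with a halting configuration repeated forever. Let $J_M(w)$ be the number of $i\leq3^w-2$ for which $u_i$ is in the bonus state.

A \emph{tile set} is a finite set $\Gamma$ whose elements $\gamma$ have colors $\gamma_N,\gamma_E,\gamma_S,\gamma_W$. Distinct tiles may have the same colors. The north and south colors belong to a cyclic group $\Delta$, one of the east and west colors is called $\#$, and some tiles with $\gamma_W=\#$ are called \emph{origins}. A \emph{row} is a word of tiles in which adjacent colors match and $\#$ appears precisely at the two ends. A \emph{certificate of width $w$} is a finite sequence of rows of length $w$ such that
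\begin{itemize}
\item the north colors of each row are the south colors of the cyclically next row;
\item the first tile of the first row is an origin, and there is no other origin.
\end{itemize}

\begin{lemma}\label{tiles}
From a bounded machine $M$ one can compute a tile set, with $\abs{\Delta}$ a power of two, such that for every $w\geq1$ there are exactly $Z_w=(\abs{\Delta}/2)^w\,2^{J_M(w)}$ certificates of width $w$, each having $3^w$ rows.
\end{lemma}
\begin{proof}
A vertical color consists of a ternary digit and the description of one tape cell, including the state if the head is there. Unused colors are added to make $\abs{\Delta}$ a power of two. The south side of a row thus spells a number $z$ modulo $3^w$, least significant digit first, and a word $u$. Call it a \emph{reset row} if $z=3^w-1$. The north side will spell $z+1$ and $u'$. Here $u'=u_0$ in a reset row. Otherwise $u'$ is obtained from $u$ by the radius-one rule for a step of $M$, extended arbitrarily to meaningless neighborhoods.

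To enforce this, let each interior horizontal color record the carry, the two adjacent letters of $u$, and a reset bit that is constant along the row. The carry at the west border is $1$, and the carry out of the east border must equal the reset bit. Each word of used colors is then the south side of exactly one row. The origins are the first tiles of reset rows.

In a certificate every $3^w$th row is a reset row, so there are exactly $3^w$ rows. The first is a reset row, and the others have $u_0,\dots,u_{3^w-2}$ on their south sides. So there is exactly one certificate of each width. Finally, replace each tile with reset bit $1$ by $\abs{\Delta}/2$ copies, and each other tile with the bonus state in its south color by two copies.
\end{proof}

\subsection{Counters}

Let $K\geq1$. Call $1,\dots,K$ \emph{digits} and take two further symbols $0$ and $\up$. Let $\Omega_{K,h}$ be the set of words $vq0^s$ of length $h$ that do not begin with $0$, where $v$ consists of digits and $q\in\{0,\up\}$. We define a successor map on $\Omega_{K,h}$. It is the identity if $h=1$, and otherwise it is given by
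\[
\begin{array}{ll}
\up\,0^{s+1}\mapsto 1\,0^{s+1},&\\
v\,0\,0^{s+1}\mapsto v\,1\,0^{s+1},\quad v\,0\mapsto v\,\up&(v\text{ nonempty}),\\
v\,d\,\up\,0^s\mapsto v\,(d+1)\,0\,0^s,\quad v\,K\,\up\,0^s\mapsto v\,\up\,0\,0^s&(1\leq d<K).
\end{array}
\]
This is the depth-first traversal of the $K$-ary tree of depth $h-1$: the symbol $q$ tells whether the vertex $v$ is being entered or left. It is therefore a single cycle of length
\[T_{K,h}=1+2(K+\dots+K^{h-1}).\]
Thus $T_{1,h}=2h-1$, and $K^{h-1}\leq T_{K,h}\leq4K^{h-1}$ if $K\geq2$. The first letter is $\up$ exactly once in the cycle, and then we say that the counter \emph{ticks}.

We need to interpret arbitrary data as counters. A \emph{$K$-track} on a finite interval of cells has in each cell a letter $(c,c')$ of
\[\Sigma_K=\{\bot,0,\up,1,\dots,K\}\times\{0,\up\}.\]
A cell with $c=\bot$ is \emph{idle}. The \emph{active symbol} of any other cell is $c'$ if the next cell is idle or outside the interval, and $c$ otherwise. Cut each maximal stretch of nonidle cells wherever an active $0$ or $\up$ is followed by an active symbol other than $0$. Apart from a possible initial string of zeros, each part spells a word of some $\Omega_{K,h}$. We call these parts \emph{pieces}.

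To \emph{advance} the track, replace the active symbols of every piece by those of its successor. This preserves the pieces, because words of $\Omega_{K,h}$ never begin with $0$ or end with a digit. The ends of a piece and the position of $q$ are locally recognizable, and both the successor and the predecessor are obtained by a local change next to $q$. So advancing and its inverse are given by local rules.

Suppose that the interval has $n$ cells with uniformly random contents, and let $u\in\Omega_{K,h}$. The probability $P$ that the first $h$ cells form a piece spelling $u$ satisfies
\begin{equation}\label{piece}
P\leq(K+3)^{1-h},\qquad
P\geq\begin{cases}\frac38(K+3)^{1-h}&\text{if }h=n,\\ \frac38(K+3)^{-h}&\text{if }h<n.\end{cases}
\end{equation}
Indeed, the first $h-1$ cells must have prescribed first components. It then suffices that cell $h$ is nonidle with a prescribed second component and that cell $h+1$, if it exists, is idle.

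If every cell of a piece of length $h$ has an upper and a lower register, its \emph{belt} consists of the upper registers of the cells $1,\dots,h$ followed by the lower registers of the cells $h-1,\dots,1$. Number these from $0$, modulo $2h-1$. To \emph{rotate} the belt, move the content of register $i+1$ to register $i$ for every $i$.

\subsection{Gates}

Fix a bounded machine $M$ and its tile set. For a power of two $K\geq4$ define the alphabet
\[\Sigma=\Sigma_1\times\Sigma_1\times\Sigma_K\times\Gamma^2\times\Delta^2\times\{0,1\}\]
of size $256(K+3)\abs{\Gamma}^2\abs{\Delta}^2$. Its last component is the \emph{flag}. Define the integer $b$ by $2^b=64K^2\abs{\Delta}^2$, and put $\pi=\abs{\Sigma}2^{-b}$ and $\vartheta=K^2/(K+3)\geq2$. These choices give the identity
\begin{equation}\label{balance}
\pi\vartheta=4\abs{\Gamma}^2,
\end{equation}
which will balance long waiting times against small probabilities.

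Consider the binary words of length $b$ that begin with $11110$, end with $0$ and contain $1111$ only once. Two occurrences of such words cannot overlap. There are at least $2^{3b/4-5}$ of them, as one sees by putting zeros at the positions $5,9,13,\dots$ and $b$. Choose $K$ so large that this is at least $\abs{\Sigma}$ and that $\pi\abs{\Delta}\leq\frac12$, and encode the letters of $\Sigma$ by distinct words of this kind.

An occurrence of a code word in a configuration of $\{0,1\}^\Z$ is a \emph{block}, and a maximal sequence of adjacent blocks is a \emph{run}. A block begins at a given position with probability $\pi$. Replacing one code word by another does not change the positions of the blocks. Therefore, given these positions, the encoded letters are independent and uniform.

We regard blocks as cells. The first component of $\Sigma$ is a $1$-track on each run, and its pieces are called \emph{segments}. The second and third components are a $1$-track and a $K$-track on each segment. Every segment has a belt of $\Gamma$-registers, and every piece of the second track has a belt of $\Delta$-registers. Let $G$ perform the following steps.
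\begin{enumerate}
\item In the first cell of each segment, add $\gamma_N-\gamma_S$ to the upper $\Delta$-register, where $\gamma$ is the content of the upper $\Gamma$-register.
\item Rotate all belts.
\item Advance all three tracks.
\end{enumerate}
Each step is local and has a local inverse. We have described them on the dense set of configurations with finite runs, so they extend to a reversible CA $G$ on $\{0,1\}^\Z$. It preserves the positions of all blocks and pieces, and it does not change flags.

The first coordinate of each segment is a \emph{gate}, and the flag of the first block is the flag of the gate. Suppose that the first cell of the segment begins a piece of the second track, called the \emph{row counter}. Let $\gamma,\gamma'$ be the contents of the registers $0,1$ of the $\Gamma$-belt, and let $\delta$ be the content of the register $0$ of the belt of the row counter. We consider four \emph{tests}:
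\begin{itemize}
\item[(T1)] $\gamma$ is an origin if and only if the segment ticks on the first track;
\item[(T2)] $\gamma_W=\#$ if and only if the row counter ticks;
\item[(T3)] $\gamma_E=\gamma'_W$;
\item[(T4)] $\gamma_S=\delta$.
\end{itemize}
The gate is \emph{closed} if there is a row counter, all tests hold, and the first cell begins a piece of the third track which does not tick. Otherwise it is \emph{open}. This is a local condition that does not involve flags. Each gate of a finite segment opens periodically.

\begin{definition}\label{delay}
If $x$ has a gate at $0$, let $\tau(x)$ be the least $t\geq1$ such that it is open in $G^t(x)$. The \emph{delay} $D(x)$ is $0$ if there is no gate at $0$, or if there is a closed gate with flag $0$. Otherwise $D(x)=\tau(x)$.
\end{definition}

\begin{lemma}\label{mean}
There are absolute rational constants $0<c<C$ such that, with $\kappa=\pi/\abs{\Gamma}\leq1$,
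\[\Ex D=U+\sum_{w\text{ odd}}V_w,\qquad 0\leq U\leq24,\qquad c\leq\frac{V_w}{\kappa\,w(3/4)^w\,2^{J_M(w)}}\leq C.\]
The real number $U$ and the rational numbers $V_w$ can be computed from $M$.
\end{lemma}
\begin{proof}
Consider a segment of $n$ cells with a row counter of $m$ cells. Put $L=2n-1$ and $w=2m-1$, and call $w$ the width of the segment. The tests involve only the first counter, the row counter and their belts, and $G$ permutes the joint states of these four objects. Call the segment \emph{sound} if the tests hold at all times. A segment without a row counter is not sound.

Start a sound segment at a tick of the first counter, and let $\gamma^{t}$ be the tile in register $0$ at time $t$. This sequence has period $L$, and by (T1) its origins occur exactly at the multiples of $L$. By (T2) we have $\gamma^t_W=\#$ exactly at the multiples of $w$, so $w$ divides $L$. By (T3) the sequence consists of rows of length $w$. By (T4), step $1$ at time $t$ writes $\gamma^t_N$ on the $\Delta$-belt, and at time $t+w$ this value must equal $\gamma^{t+w}_S$. Hence the $\Gamma$-belt holds a certificate, $L=w3^w$, and the $\Delta$-belt initially holds the south side of the first row. Conversely, each certificate gives one sound joint state. So there are $Z_w$ sound joint states when the first counter ticks, and therefore $Z_w$ in each phase of that counter.

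Let $U_n$ be the integral of $D$ over the event that a segment of $n$ cells begins at $0$ and is not sound. Let $V_w$ be the corresponding integral for sound segments of width $w$. These depend on finitely many coordinates, so they are computable rationals.

After $Lw$ steps both counters and the $\Gamma$-belt have returned, and the $\Delta$-belt has been translated by a vector that does not depend on its content. So the joint state returns after $\abs{\Delta}Lw$ steps. If the segment is not sound, then $\tau\leq\abs{\Delta}(2n)^2$. Therefore $U_n\leq\pi^n\abs{\Delta}(2n)^2\leq4n^22^{-n}$, and $U=\sum_nU_n$ is computable and at most $24$.

Now let $L=w3^w$, so that $m<n$, and write $\asymp$ for equality up to absolute constant factors. The number $V_w$ is the product of three factors.

The first is the probability that a segment of $n$ cells begins at $0$. The $n$ blocks are present with probability $\pi^n$, and they form a whole run with probability $\pi^n(1-\pi)^2$. By (\ref{piece}) this factor is $\asymp\pi^nL\,4^{1-n}$.

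The second is the conditional probability that the segment is sound of width $w$. By (\ref{piece}) and the count above, it is $\asymp Z_w4^{-m}\abs{\Gamma}^{-L}\abs{\Delta}^{-w}$.

The third is the conditional mean of $D$. The flag and the third track are still uniform and independent, so this lies between one half of the mean of $\tau$ and the mean of $\tau$. If the first cell begins a piece of length $h$ on the third track, then $\tau$ is uniform on $\{1,\dots,T_{K,h}\}$. If it begins no piece, then $\tau=1$. By (\ref{piece}), the mean of $\tau$ is at least $\frac3{16}\vartheta^{n-1}$, from the term $h=n$, and at most $1+16\sum_{h\leq n}\vartheta^{h-1}\leq33\vartheta^{n-1}$.

Multiplying the three factors and using (\ref{balance}) gives
\[V_w\asymp\frac{\pi}{\abs{\Gamma}}\left(\frac{\pi\vartheta}{4\abs{\Gamma}^2}\right)^{n-1}\frac{LZ_w}{4^m\abs{\Delta}^w}=\frac{\kappa}{2}\,w(3/4)^w\,2^{J_M(w)}.\qedhere\]
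\end{proof}

Put $c_0=24+12C$, and note that $\sum_{w\geq1}w(3/4)^w=12$.

\begin{lemma}\label{tuning}
From a program for rationals $c_0<\Theta_0\leq\Theta_1\leq\cdots$ with limit $\Theta\leq\infty$ one can compute a bounded machine for which $\Ex D=\Theta$.
\end{lemma}
\begin{proof}
We first attach a machine $M_e$ to each program $e$. Run $e$ successively on $0,1,2,\dots$, and let $s_k$ be the total number of steps until $j_k=\varphi_e(k)$ has been written in unary. As far as they are defined, the $s_k$ increase strictly and $s_k\geq\max(1,j_k)$. Put $w_k=2^{s_k}+1$. Call $k$ \emph{served} if
\[w_k(3/4)^{w_k}\,2^{J}\leq2^{-j_k}\]
holds for some integer $J\geq0$, and let $J_k$ be the largest such $J$.

On the input $1^w$ the machine $M_e$ checks whether $w=w_k$ for a served $k$. If so, it enters the bonus state exactly $J_k$ times. Otherwise it never enters it. This requires $O(\log w)$ simulated steps and elementary arithmetic on integers with $O(w)$ bits. It can thus be done in linear space and polynomial time, and by a bounded machine after enlarging the tape alphabet.

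By Lemma~\ref{mean}, applied to $M_e$, every served $k$ satisfies
\begin{equation}\label{upper}V_{w_k}\leq C\kappa2^{-j_k}.\end{equation}
If $\varphi_e$ is total, then every large $k$ is served, since $2^{j_k}<w_k$. For large $k$ the machine also halts within $3^{w_k}-2$ steps, so $J_{M_e}(w_k)=J_k$ and
\begin{equation}\label{lower}V_{w_k}\geq c\kappa2^{-j_k-1}.\end{equation}

Let $B_e$ be the sum of $U$ and all $V_w$ such that $w$ is not $w_k$ for any served $k$. This set of widths is decidable, and on it $V_w\leq Cw(3/4)^w$. Hence $B_e\leq c_0$, and $B_e$ is computable from $e$, whether or not $\varphi_e$ is total. So from $e$ we can compute rationals $0<y_0<y_1<\cdots$ tending to $\Theta-B_e$.

Define $\psi(e,k)$ as follows. Wait for $\varphi_e(0),\dots,\varphi_e(k-1)$, compute the sum $S_k$ of $V_{w_i}$ over the served $i<k$, and output the least $j\geq0$ with $C\kappa2^{-j}\leq y_k-S_k$. By the recursion theorem choose $e$ with $\varphi_e=\psi(e,\cdot)$.

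We have $S_0=0<y_0$. If $S_k<y_k$, then $\varphi_e(k)$ is defined, and (\ref{upper}) gives $S_{k+1}\leq y_k<y_{k+1}$. Thus $\varphi_e$ is total and $S=\lim S_k\leq\Theta-B_e$. If this inequality were strict, then $y_k-S_k$ would be bounded away from zero for large $k$, so the $j_k$ would be bounded. Then (\ref{lower}) would give $S=\infty$, a contradiction. Hence $\Ex D=B_e+S=\Theta$.
\end{proof}

\section{Realization of Lyapunov Exponents}

We now let signals travel through the gates. Fix $G$ as in Section~\ref{gates}, and put $\Theta=\Ex D$ and $\beta=1/(1+\Theta)$, with $\beta=0$ if $\Theta=\infty$.

Let $A=\{0,1\}^3$ and let $G$ act on the first layer. Denote the bits of the other two layers at position $i$ by $r(i)$ and $l(i)$, and the flag of a gate at $i$ by $f(i)$. These are the \emph{signal bits} at $i$. The \emph{environment} is the first layer with the flags of the gates forgotten.

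Let $E$ be the involution that acts at each gate $i$ as follows.
\begin{itemize}
\item If the gate is open, exchange $r(i)$ and $f(i)$.
\item If the gate is closed and $f(i)=1$, exchange $r(i)$ and $l(i)$.
\end{itemize}
Let $S$ move the $r$-layer one step to the right and the $l$-layer one step to the left. Then
\[F=G\circ S\circ E\]
is a reversible CA on $A^\Z$, and its environment evolves independently of the signal bits.

Let $x$ have finite runs, and let $a$ be a position that is not covered by a block and has $r(a)=1$. We follow a distinguished signal bit, the \emph{pilot}, which is $r(a)$ at time $0$ and moves as follows.
\begin{center}
\begin{tabular}{clll}
&pilot&situation at $p$&next pilot\\\hline
(a)&$r(p)$&no gate, or closed gate with $f(p)=0$&$r(p+1)$\\
(b)&$r(p)$&closed gate with $f(p)=1$&$f(p)$\\
(c)&$r(p)$&open gate&$f(p)$\\
(d)&$f(p)$&closed gate&$f(p)$\\
(e)&$f(p)$&open gate&$r(p+1)$
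\end{tabular}
\end{center}
The pilot always has the value $1$. Let $p_t$ be its position at time $t$, let $t_i$ be the time at which it is $r(i)$, and let $d_i=t_{i+1}-t_i-1$. By the table,
\begin{equation}\label{di}d_i=D(\sigma^iF^{t_i}(x)).\end{equation}
The next lemma says that no perturbation overtakes the pilot, and that one particular perturbation keeps up with it.

\begin{lemma}\label{pilot}
Let $t\geq0$.
\begin{enumerate}
\item If $y$ agrees with $x$ on $[a-b,\infty)$, then $F^t(y)$ agrees with $F^t(x)$ on $[p_t+b,\infty)$.
\item If $y$ is obtained from $x$ by setting all $r(i)$ and $f(i)$ with $i<a$ to zero, then $y$ agrees with $x$ on $[a,\infty)$, and in $F^t(y)$ we have $r(i)=0$ for all $i<p_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that the following bits are \emph{ahead} of a pilot at $p$: all signal bits at positions greater than $p$, the bit $l(p)$, and the bit $f(p)$ if it exists and is not the pilot. Inspection of the table gives the following.
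\begin{itemize}
\item[($*$)] The bits ahead of the next pilot are distinct outputs of $E$ at positions greater than $p$, together with the old $l(p)$ in the cases (b) and (d), or the old $f(p)$ in the case (c).
\end{itemize}
The case that applies is determined by the pilot, the environment and the bits ahead. So the path of the pilot, and the bits ahead of it at all times, depend only on the environment to the right of $a$ and the bits initially ahead. In both parts of the lemma these are the same for $x$ and $y$, because no run of either configuration crosses $a$. This proves the first part.

For the second part, we claim that in $F^t(y)$ all $r(i)$ and $f(i)$ with $i<p_t$ vanish, and that $r(p_t)$ vanishes if the pilot is $f(p_t)$. If this holds at time $t$, then $E$ acts trivially to the left of $p=p_t$, so the new $r(i)$ is zero for all $i\leq p$. When the pilot leaves a gate, the flag left behind is zero: in the case (a) by assumption, and in the case (e) because it receives $r(p)=0$. The claim follows by induction.
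\end{proof}

Let $\sk$ be the sigma-algebra generated by the positions of all blocks and segments. It is invariant under $\sigma$. Prescribing these positions imposes a separate condition on the first track of each segment. So, given $\sk$, the contents of different segments are independent, and each is uniform on a finite set that is permuted by $G$.

\begin{lemma}\label{indep}
Fix $z\in\Z$, and start the pilot at the least $a\geq z$ that is not covered by a block and has $r(a)=1$. Given $\sk$ and $a$, the delays $d_i$ with $i\geq a$ are independent, and $d_i$ has the conditional distribution of $D\circ\sigma^i$ given $\sk$.
\end{lemma}
\begin{proof}
Say that a flag is \emph{read} when the pilot arrives at its gate and finds it closed. Condition first on $a$ and on the whole environment. The bits initially ahead are independent fair bits. The map $E$ permutes the values of the signal bits at each position, and by ($*$) a flag that is read does not contribute to the bits ahead of the next pilot. By induction, given the flags read so far, the bits ahead are again independent and fair.

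We may therefore generate the path using independent fair bits $\xi_i$, independent of $a$ and the environment, where $\xi_i$ is used as the flag at $i$ if that flag is read.

Now condition only on $\sk$ and $a$. Since $a$ depends only on the positions of the blocks and on the $r$-layer, the environments $\eta_i$ of the segments beginning at $i\geq a$ are independent and uniform. By (\ref{di}), the delay $d_i$ is obtained from $G^{t_i}(\eta_i)$ and $\xi_i$ by the rule of Definition~\ref{delay}. The time $t_i$ and the earlier delays are functions of the $\eta_j,\xi_j$ with $a\leq j<i$. Given these, $G^{t_i}(\eta_i)$ is uniform, because $G^{t_i}$ is a fixed permutation, and $\xi_i$ is an independent fair bit.
\end{proof}

\begin{theorem}\label{speed}
For $k\in\{0,1\}$ the CA $\sigma^{-k}F$ has almost sure right exponent $k+\beta$. The CA $\sigma^{-1}F$ has almost sure left exponent $0$.
\end{theorem}
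\begin{proof}
Fix rationals $\theta>1$ and $\rho,u>0$, and let $n$ run through the numbers $\lfloor\theta^j\rfloor$. For each $n$ put $z_n=-\lfloor\rho n\rfloor$ and $c_n=z_n+\lfloor un\rfloor$, and start a pilot at the position $a_n\geq z_n$ of Lemma~\ref{indep}. Suitable starting positions have positive density by the ergodic theorem, so $a_n=z_n+o(n)$ almost surely. We first show that almost surely
\begin{equation}\label{lln}
\frac1n\sum_{a_n\leq i<c_n}d_i\to u\Theta.
\end{equation}
The delays depend on $n$ and need not have a finite variance, so we truncate as in~\cite{Ete81}.

Let $g_Q=\Ex(\min(D,Q)\mid\sk)$ for $Q\leq\infty$. By Lemma~\ref{indep} and Chebyshev's inequality, for finite $Q$,
\begin{equation}\label{cheb}
\mu\Big(\Big|\sum_{a_n\leq i<c_n}\big(\min(d_i,Q)-g_Q\circ\sigma^i\big)\Big|>\epsilon n\Big)\leq\frac{u\,\Ex\min(D,Q)^2}{\epsilon^2n}.
\end{equation}
For fixed $Q$ this is summable along our sequence. By the Borel--Cantelli lemma and the ergodic theorem for $g_Q$, the lower limit in (\ref{lln}) is at least $u\,\Ex\min(D,Q)$. Letting $Q\to\infty$ shows that it is at least $u\Theta$.

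For the upper limit we may assume $\Theta<\infty$, and we take $Q=n$. Along our geometric sequence both $\sum_n\min(D,n)^2/n$ and $\sum_{n<D}n$ are at most a constant times $D$. Hence the right side of (\ref{cheb}) is summable. So is $un\,\mu(D>n)$, which bounds the probability that some $d_i$ in the sum exceeds $n$. Since $g_n\leq g_\infty$, the ergodic theorem for $g_\infty$ completes the proof of (\ref{lln}).

The pilot reaches $c_n$ at time $c_n-a_n+\sum d_i$, and the ratio of this time to $n$ tends to $u(1+\Theta)$. As $u$ is an arbitrary positive rational, its position at time $n$ is almost surely
\[p_n=(\beta-\rho)n+o(n).\]

If $\rho>k+\beta$, then $p_t+b\leq-kn\leq-kt$ for all $t\leq n$ once $n$ is large. The first part of Lemma~\ref{pilot} gives $\Lambda_n^+(x,\sigma^{-k}F)\leq\rho n+b$.

If $\rho<k+\beta$, then there is an $\epsilon>0$ with $p_n\geq(\epsilon-k)n$ for large $n$. Since $F^n(x)$ has distribution $\mu$, almost surely its $r$-layer contains a $1$ in $[-kn,(\epsilon-k)n)$ for all large $n$. The perturbation in the second part of Lemma~\ref{pilot} turns this bit into $0$. Therefore $\Lambda_n^+(x,\sigma^{-k}F)>-a_n=\rho n+o(n)$.

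Thus $\Lambda_n^+(x,\sigma^{-k}F)/n\to k+\beta$ along $\lfloor\theta^j\rfloor$. Since $\Lambda_n^+$ is monotone and $\theta$ can be arbitrarily close to $1$, the full sequence converges.

Finally, choose $a\geq1$ not covered by a block of $x$, and let $y$ agree with $x$ on $(-\infty,a+b]$. The environments to the left of $a$ agree forever, and differences in signal bits move left by at most one position per step. A flag is stored in coordinates at and to the right of its gate. So $F^t(x)$ and $F^t(y)$ agree on $(-\infty,a-t)$, and $\Lambda_n^-(x,\sigma^{-1}F)\leq a+b$ for all $n$.
\end{proof}

This gives our main result.

\begin{theorem}\label{main}
For a real number $\alpha\geq0$ the following are equivalent.
\begin{enumerate}
\item $\alpha$ is upper semicomputable.
\item Some reversible CA on the full shift with eight letters has almost sure right exponent $\alpha$, and hence right average exponent $\alpha$.
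\item Some surjective CA on a full shift has almost sure right exponent $\alpha$.
\end{enumerate}
The CA in the second statement can be computed from a program for a nonincreasing sequence of positive rationals tending to $\alpha$.

Furthermore, the pairs of almost sure left and right exponents of reversible CA on full shifts are exactly the pairs of nonnegative upper semicomputable numbers.
\end{theorem}
\begin{proof}
The second statement implies the third, and the third implies the first by Theorem~\ref{necessary}. Assume the first, and let $\alpha_0\geq\alpha_1\geq\cdots$ be a computable sequence of positive rationals tending to $\alpha$. Choose an integer $p>(1+c_0)\alpha_0$ and apply Lemma~\ref{tuning} to $\Theta_k=p/\alpha_k-1$. By Theorem~\ref{speed} the resulting $F$ has almost sure right exponent $\alpha/p$. By Lemma~\ref{basic}, $F^p$ is the required CA.

For pairs, necessity follows from Theorem~\ref{necessary} and its mirror image. By taking mirror images and products, it remains to realize left exponent $0$ together with a given right exponent $\alpha$. If $\alpha=0$, use the identity. Otherwise choose positive integers $p,m$ such that $\beta=m\alpha/p-1$ satisfies $0<\beta<1/(1+c_0)$. Lemma~\ref{tuning} with $\Theta=1/\beta-1$ and Theorem~\ref{speed} give a reversible CA $H$ with left exponent $0$ and right exponent $m\alpha/p$. The reversible CA
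\[H'(x_1,\dots,x_m)=(x_2,\dots,x_m,H(x_1))\]
has $m$th power $H\times\dots\times H$. By Lemma~\ref{basic}, its $p$th power has the exponents $0$ and $\alpha$.
\end{proof}

\begin{corollary}\label{undec}
Fix an alphabet $A$ whose size is divisible by $8$, and consider reversible CA on $A^\Z$.
\begin{enumerate}
\item There is a single such CA $F$ for which $I_\mu^+(F)$ is an uncomputable number.
\item Given that $I_\mu^+(F)\in\{0,1\}$, it is undecidable which value occurs. In particular no algorithm computes $I_\mu^+(F)$ to a given precision.
\item The problem whether $I_\mu^+(F)=0$ is $\Pi^0_2$-complete.
\end{enumerate}
\end{corollary}
\begin{proof}
A product with an identity map transfers Theorem~\ref{main} to $A$. The first claim holds because there are uncomputable upper semicomputable numbers. For the second, given a Turing machine, let $\alpha_k=1/(k+1)$ if it halts within $k$ steps and $\alpha_k=1$ otherwise.

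The third problem is in $\Pi^0_2$ by Theorem~\ref{necessary}. Given a program that enumerates a set, let $\alpha_k=1/(1+N_k)$, where $N_k$ is the number of elements found in $k$ steps. Then $\alpha_k\to0$ exactly when the set is infinite, which is a $\Pi^0_2$-complete property~\cite{Rog67}.
\end{proof}

\section{Lyapunov Exponents of One-Sided Automata}

The CA of the previous section have large radii. Here we consider reversible CA such that $F(x)[i]$ and $F^{-1}(x)[i]$ depend only on $x[i-1]$ and $x[i]$, and we call them \emph{one-sided}. Their left exponents vanish and their right exponents lie in $[0,1]$. Their mirror images are automorphisms of one-sided full shifts.

A finite set of square matrices is \emph{mortal} if some product of its elements is zero. Tsitsiklis and Blondel~\cite{TB97} used mortality to prove uncomputability for Lyapunov exponents of random matrix products. We need Paterson's theorem~\cite{Pat70} over a polynomial ring, and his argument carries over.

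\begin{lemma}\label{mortal}
Mortality is undecidable for $3\times3$ matrices over $\Ftwo[X]$.
\end{lemma}
\begin{proof}
Given pairs $(u_0,v_0),\dots,(u_k,v_k)$ of binary words, it is undecidable whether $u_0u_{i_1}\cdots u_{i_n}=v_0v_{i_1}\cdots v_{i_n}$ for some $n\geq0$ and some indices. This is the modified Post correspondence problem~\cite{HU79}. Let $[u]$ be the polynomial whose coefficients, from highest to lowest, are the letters of $u$. Then $[u'u]=X^{\abs{u}}[u']+[u]$, and $u\mapsto[1u]$ is injective. Take the linear maps
\begin{align*}
N_i(P,Q,Z)&=(X^{\abs{u_i}}P+[u_i]Z,\ X^{\abs{v_i}}Q+[v_i]Z,\ Z),\\
N_*(P,Q,Z)&=(P-Q)\cdot([1u_0],[1v_0],1).
\end{align*}
The $N_i$ are invertible over $\Ftwo(X)$ and $N_*$ has rank one. So a product is zero exactly when it has a factor $N_*N_{i_n}\cdots N_{i_1}N_*$ with $[1u_0u_{i_1}\cdots u_{i_n}]=[1v_0v_{i_1}\cdots v_{i_n}]$.
\end{proof}

\begin{theorem}\label{onesided}
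Let $0<\epsilon<1$ be rational. No algorithm separates the following two classes of one-sided reversible CA $F$:
\begin{enumerate}
\item $\sup_n\Lambda_n^+(x,F)<\infty$ for almost every $x$, so that $I_\mu^+(F)=0$;
\item $\Lambda_n^+(x,F)\geq\lfloor(1-\epsilon)n\rfloor$ for every $x$ and every $n$, so that $I_\mu^+(F)\geq1-\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a set of matrices as in Lemma~\ref{mortal}, with entries of degree at most $d$. Choose $k\geq1$ with $k/(k+d)\geq1-\epsilon$ and put $R=2k+d$. The cell $i$ holds a matrix $M_i=\sum_{j=0}^dM_{i,j}X^j$ of the set, which never changes. It also holds vectors $y_i(1-R),\dots,y_i(0)\in\Ftwo^3$. Extend these by
\[y_i(t)=y_i(t-R)+\sum_{j=0}^dM_{i,j}\,y_{i-1}(t-k-j)\qquad(t\geq1),\]
and let $F$ replace the stored vectors by $y_i(k+1-R),\dots,y_i(k)$. For $1\leq t\leq k$ the times $t-k-j$ lie in $[k+1-R,0]$, so they are stored both before and after the step. Therefore $F$ is reversible and one-sided.

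For two initial configurations, let $\delta_i$ be the difference of the series $\sum_{t>-R}y_i(t)X^t$. If the configurations agree at $i$ and $\delta_{i-1}$ has no negative powers, then
\begin{equation}\label{transfer}
(1-X^R)\,\delta_i=X^kM_i\,\delta_{i-1}.
\end{equation}

If the set is mortal, then almost every $x$ has positions $i<j\leq0$ with $M_j\cdots M_{i+1}=0$. For any perturbation to the left of $i$, the series $\delta_i$ has only positive powers. By (\ref{transfer}), $\delta_j$ and all later differences vanish. So $\Lambda_n^+(x,F)\leq-i$ for all $n$.

If the set is not mortal, take any $x$ and $s\geq1$. Choose $v\in\Ftwo^3$ with $M_0\cdots M_{1-s}v\neq0$, and perturb $x$ by adding $v$ to $y_{-s}(0)$. Then $\delta_{-s}=v/(1-X^R)$, and by (\ref{transfer})
\[\delta_0=X^{ks}(1-X^R)^{-s-1}M_0\cdots M_{1-s}v.\]
The lowest term of this series has degree at most $(k+d)s$. Hence $\Lambda_n^+(x,F)\geq s$ whenever $(k+d)s\leq kn$, and $F$ belongs to the second class.
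\end{proof}

\section{Conclusions}

We have determined the almost sure Lyapunov exponents of reversible CA with respect to the uniform measure, and we have shown that the average exponents are uncomputable. Three natural strengthenings are not proved here.

First, the necessary condition of Theorem~\ref{necessary} concerns the almost sure upper limit $v(F)$. This equals $I^+_\mu(F)$ whenever the almost sure exponent exists, as it does for the CA of Theorem~\ref{main}, and whenever $I^+_\mu(F)=0$. We have not proved the equality for every reversible CA.

Second, our construction uses three binary layers moving at different speeds. Such a decomposition is not available on every alphabet.

\begin{problem}
Is every nonnegative upper semicomputable number the average exponent of a reversible CA on $\{0,1\}^\Z$?
\end{problem}

Third, our gates do not slow down signals in configurations that contain no gates, so they leave the maximal exponent large. A negative answer to the following question would give a common strengthening of the uncomputability of maximal exponents and of average exponents.

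\begin{problem}
Is there an algorithm that separates the reversible CA with $\lambda^+(F)=0$ from those with $I_\mu^+(F)\geq1$?
\end{problem}

\end{document}
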